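\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}

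\begin{document}

\title{Local energy minima, periodic sets and braced lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the lattices that locally minimize energy among periodic sets of the same density for all sufficiently steep Gaussian or inverse power potentials. They are the perfect lattices whose shells are $2$-designs and in which the shortest vectors outside any proper subgroup span the space. The neighbourhood of optimality depends neither on the period nor on the potential. We also decide an assertion of Coulangeon and Sch\"urmann on lattices whose shells are $4$-designs, the proof of which was found to be flawed. Up to dimension $9$ it holds for the whole range of exponents, with the single exception of $\sE_7^*$, where it fails for every potential. In large dimension it can fail even for lattices that satisfy our criterion.
\end{abstract}

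\maketitle

\tableofcontents

\section{Introduction}

A crystal may resist every homogeneous strain and still lower its energy by moving some of its atoms against the others. In other words, a local minimum of energy among lattices need not be a local minimum among periodic sets. For lattices there are good criteria in terms of spherical designs. We determine what has to be added to them for periodic sets.

\subsection{Energy minimizing lattices}

Let $X=\bigsqcup_{i=1}^m(t_i+L)$ be a periodic set in $\R^d$, where $L$ is a lattice. Following Cohn and Kumar \cite{CK}, its energy for a potential $f$ is
\[
E(f,X)=\frac1m\sum_{i=1}^m\ \sum_{x\in X,\ x\neq t_i}f(\norm{x-t_i}^2).
\]
Only sets of equal point density are compared. The basic potentials are the Gaussians $f_c(r)=e^{-cr}$, $c>0$, and the inverse power laws $p_s(r)=r^{-s}$, $s>d/2$. Among lattices, steep potentials are governed by an analogue of Voronoi's theorem.

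\begin{theorem}[Delone and Ryshkov \cite{DR}]\label{thm:DR}
A lattice locally minimizes the $p_s$-energy among lattices for all large $s$ if and only if it is perfect and all its shells are $2$-designs.
\end{theorem}

Extending work of Sarnak and Str\"ombergsson \cite{SS}, Coulangeon obtained the whole range of exponents from a stronger hypothesis.

\begin{theorem}[\cite{Cou}]\label{thm:Cou}
If all shells of a lattice are $4$-designs, then it locally minimizes among lattices the $p_s$-energy for every $s>d/2$, and the $f_c$-energy for all large $c$.
\end{theorem}

\subsection{From lattices to periodic sets}

The main theorem of Coulangeon and Sch\"urmann states that the same hypothesis is enough among periodic sets.

\begin{assertion}[{\cite[Theorem 4.4(2)]{CS}}]\label{ass}
If all shells of a lattice are $4$-designs, then among periodic sets it is
\begin{enumerate}
\item[(a)] locally $p_s$-optimal for every $s>d/2$;
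\item[(b)] locally $f_c$-optimal for all large $c$.
\end{enumerate}
\end{assertion}

Its authors later found a flaw in the proof \cite{Err}; we rely here on the accounts in \cite{FSZ,Leb}. The conclusion is known by other means for particular lattices. The lattice $\sE_8$ and the Leech lattice minimize energy globally for all completely monotonic potentials \cite{CKMRV}. For $\sA_2$, Lebl\'e \cite{Leb} proved local optimality for all these potentials, and global optimality is the subject of the recent preprint \cite{OAI}. For $\sD_4$, global optimality among lattices is obtained in \cite{LW}. We know of no published proof or disproof of Assertion~\ref{ass}, and of no general criterion to replace it.

Call a lattice $\Lambda$ \emph{braced} if, for every proper subgroup $M$, the shortest vectors of $\Lambda\setminus M$ span $\R^d$. We prove the following.

\begin{itemize}
\item A lattice is locally optimal among periodic sets for all large $c$, or for all large $s$, if and only if it is perfect and braced and its shells are $2$-designs (Theorem~\ref{main}). No $4$-design condition is needed. One neighbourhood serves for all periods and all these potentials.
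\item Both parts of Assertion~\ref{ass} are false. The lattice $\sE_7^*$ satisfies its hypothesis, but is locally optimal for no nonzero completely monotonic potential of finite energy (Theorem~\ref{thm:E7}).
\item For $d\le9$ there is no other exception: both parts hold, with the whole range $s>d/2$ (Theorem~\ref{thm:small}). This applies in particular to $\sE_6$, $\sE_6^*$ and $\sE_7$.
\item In large dimension, part (a) cannot be repaired by assuming the lattice braced: for an infinite family it then still fails for $d/2<s\le4d/7$. On the other hand, the Barnes--Wall lattices of large dimension are locally $p_s$-optimal for all $s\ge d/2+2/d$ (Theorem~\ref{thm:large}).
\end{itemize}

\section{Preliminaries}

\subsection{A space of deformations}

Throughout, $d\ge2$ and $\Lambda\subset\R^d$ is a lattice of full rank. For a symmetric matrix $H$ we write $H[x]=x^tHx$. A \emph{deformation of period $L$}, where $L\subset\Lambda$ is a sublattice of finite index, is a pair $(H,u)$ consisting of a symmetric matrix $H$ of trace zero and a map $u:\Lambda/L\to\R^d$. Put
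\[
\nabla_wu(x)=u(x+w)-u(x),\qquad
\Lip(u)=\sup_{x,\ w\ne0}\frac{\norm{\nabla_wu(x)}}{\norm w},
\]
and let $\mean{\,\cdot\,}$ denote the mean over $x\in\Lambda/L$. Note that $\mean{\nabla_wu}=0$.

If $\Lip(u)<1$, then $e^{H/2}\{x+u(x):x\in\Lambda\}$ is a periodic set with the same point density as $\Lambda$. Its energy is
\begin{equation}\label{energy}
E_f(H,u)=\sum_{0\ne w\in\Lambda}\mean{f(\norm w^2+\delta_w)},
\qquad \delta_w=e^H[w+\nabla_wu]-\norm w^2 .
\end{equation}
These are the local coordinates of \cite[\S3.1]{CS} on the space of periodic sets modulo isometries. The next definition is therefore the one used there.

\begin{defn}
The lattice $\Lambda$ is \emph{locally $f$-optimal} if, for every $L$, the point $(0,0)$ is a local minimum of $E_f$ among deformations of period $L$.
\end{defn}

\subsection{Shells and designs}

The \emph{norm} of a vector is its squared length. The letter $\alpha$ runs over the norms of the nonzero vectors of $\Lambda$, and $\mu$ is the least of them. The \emph{shell} $S_\alpha$ is the set of vectors of norm $\alpha$, and $n_\alpha=|S_\alpha|$. A shell is a $2$-design, respectively a $4$-design, if and only if
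\begin{equation}\label{design}
\sum_{w\in S_\alpha}H[w]=\frac{\alpha n_\alpha}{d}\Tr H,
\quad\text{resp.}\quad
\sum_{w\in S_\alpha}H[w]^2=\frac{\alpha^2n_\alpha}{d(d+2)}\left((\Tr H)^2+2\Tr H^2\right)
\end{equation}
for all symmetric $H$; see \cite{Ven,Cou}. Every $4$-design is a $2$-design. The lattice is \emph{perfect} if no nonzero quadratic form vanishes on $S_\mu$. This holds when $S_\mu$ is a $4$-design.

We write $\Theta(c)=\Theta_\Lambda(c)=\sum_{w\in\Lambda}e^{-c\norm w^2}$. By Poisson summation,
\begin{equation}\label{poisson}
c^{d/2}\Theta_\Lambda(c)=\frac{\pi^{d/2}}{\covol\Lambda}\,\Theta_{\Lambda^*}(\pi^2/c),
\end{equation}
so the left side increases with $c$.

\section{Local Study of the Energy}

\subsection{Taylor expansion}

For a character $\chi:\Lambda\to\{z\in\C:|z|=1\}$ put
\[
\psi(w)=1-\re\chi(w)=\tfrac12|\chi(w)-1|^2 .
\]
The function $\sqrt\psi$ is even and subadditive. For $v\in\R^d$ put
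\begin{equation}\label{D}
D_f(\chi,v)=\sum_{0\neq w\in\Lambda}\psi(w)\left(2f''(\norm w^2)(w\cdot v)^2+f'(\norm w^2)\norm v^2\right).
\end{equation}
Up to a constant factor, this is the dynamical matrix of crystal physics \cite{BH}.

\begin{lemma}\label{taylor}
Let $f$ be $f_c$ or $p_s$, fix $L$, and write $u=\sum_\chi\hat u_\chi\chi$, the sum being over the characters of $\Lambda/L$. Up to terms of order three in $(H,u)$,
\begin{align*}
E_f(H,u)-E_f(0,0)={}&\sum_{w\ne0}f'H[w]+\frac12\sum_{w\neq0}\left(f'H^2[w]+f''H[w]^2\right)\\
&+2\sum_\chi\left(D_f(\chi,\re\hat u_\chi)+D_f(\chi,\im\hat u_\chi)\right),
\end{align*}
where $f'$ and $f''$ are evaluated at $\norm w^2$.
\end{lemma}

\begin{proof}
The series \eqref{energy} and its termwise derivatives converge uniformly near $(0,0)$. Since $\mean{\nabla_wu}=0$, we have exactly
\begin{equation}\label{meandelta}
\mean{\delta_w}=e^H[w]-\norm w^2+\mean{e^H[\nabla_wu]},
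\end{equation}
and $\mean{\delta_w^2}=H[w]^2+4\mean{(w\cdot\nabla_wu)^2}$ up to order three. The Fourier coefficients of $\nabla_wu$ are $(\chi(w)-1)\hat u_\chi$, so Parseval's identity gives the formula.
\end{proof}

The averaging in \cite[Lemma 3.1]{CS} has the effect of replacing $\psi(w)$, for $\chi\neq1$, by its mean value $1$. With the weight $\psi$ present, the identities \eqref{design} no longer evaluate \eqref{D}. They do evaluate the terms in $H$. If all shells are $4$-designs, the linear term vanishes and the quadratic term in $H$ is
\begin{equation}\label{Hterm}
\frac{\Tr H^2}{d(d+2)}\sum_\alpha\alpha n_\alpha\left(\alpha f''(\alpha)+\frac{d+2}2f'(\alpha)\right).
\end{equation}
This is positive definite for $p_s$ when $s>d/2$, and for $f_c$ when $2c\mu\ge d+2$, which is Theorem~\ref{thm:Cou}.

\begin{corollary}\label{test}
\begin{enumerate}
\item If $D_f(\chi,v)<0$ for some $v$ and some $\chi$ of finite order, then $(0,0)$ is not a local minimum of $E_f$ among deformations of period $\ker\chi$.
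\item Suppose that all shells are $4$-designs, that $s>d/2$, and that $D_{p_s}(\chi,v)>0$ for all $\chi\neq1$ and $v\neq0$. Then $\Lambda$ is locally $p_s$-optimal.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $H=0$ and $u=t\re(\chi)v$ with $t$ small. In (2), the Hessian is positive definite modulo the constant maps $u$, which do not affect the energy.
\end{proof}

\subsection{Braced lattices}

\begin{defn}
The lattice $\Lambda$ is \emph{braced} if, for every subgroup $M\subsetneq\Lambda$, the vectors of least norm in $\Lambda\setminus M$ span $\R^d$.
\end{defn}

Related rigidity properties of the contact graph of a lattice packing are studied in \cite{BBC,Sch}. Our condition may involve shells other than the first. It is often easy to verify.

\begin{lemma}\label{triangles}
Suppose that $S_\mu$ generates $\Lambda$ and that, for each $w\in S_\mu$, the vectors $y\in S_\mu$ with $w-y\in S_\mu$ span $\R^d$. Then $\Lambda$ is braced.
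\end{lemma}

\begin{proof}
A proper subgroup $M$ misses some $w\in S_\mu$. For each such $y$ it misses $y$ or $w-y$. In both cases $y$ lies in the span of $S_\mu\setminus M$.
\end{proof}

Fix a norm $R$ such that the vectors of norm at most $R$ generate $\Lambda$. We measure a deformation on the scale $\alpha$ by
\[
\cN_\alpha=\norm H^2+\sum_{0<\norm y^2\le\min(\alpha,R)}\mean{\norm{\nabla_yu}^2}.
\]
The next lemma is a discrete Korn inequality, valid on each scale separately.

\begin{lemma}\label{korn}
Let $\Lambda$ be perfect and braced. There are $\eta,\varepsilon_0>0$, depending only on $\Lambda$ and $R$, such that every deformation with $\norm H,\Lip(u)\le\varepsilon_0$ satisfies
\[
\sum_{0<\norm y^2\le\alpha}\mean{\delta_y^2}\ge\eta\,\cN_\alpha\qquad\text{for all }\alpha\le R .
\]
\end{lemma}

\begin{proof}
Fix $\alpha\le R$ and let $B$ be the set of nonzero vectors of norm at most $\alpha$. We first show that there is $C$ with
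\begin{equation}\label{kornF}
\norm v^2\sum_{y\in B}\psi(y)\le C\sum_{y\in B}\psi(y)(y\cdot v)^2\qquad\text{for all }\chi\text{ and }v.
\end{equation}
Let $v_0$ be a unit vector, and let $M$ be generated by $B_0=\{y\in B:y\cdot v_0\ne0\}$. Then $B\subset M$. Otherwise the shortest vectors of $\Lambda\setminus M$ would lie in $B\setminus B_0\subset v_0^\perp$. Writing each element of $B$ as a sum of elements of $B_0$, and using the subadditivity of $\sqrt\psi$, we get $\sum_B\psi\le C_0\sum_{B_0}\psi$ with $C_0$ independent of $\chi$. This proves \eqref{kornF} for $v$ near $v_0$, hence for all $v$ by compactness of the sphere.

By Parseval's identity, \eqref{kornF} gives $\sum_B\mean{\norm{\nabla_yu}^2}\le C\sum_B\mean{(y\cdot\nabla_yu)^2}$ for every period. Perfection gives $\norm H^2\le C'\sum_BH[y]^2$. Thus, for some $\eta_1>0$,
\[
\sum_{y\in B}\mean{(H[y]+2y\cdot\nabla_yu)^2}=\sum_{y\in B}\left(H[y]^2+4\mean{(y\cdot\nabla_yu)^2}\right)\ge\eta_1\cN_\alpha .
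\]
For $y\in B$ we have $\delta_y=H[y]+2y\cdot\nabla_yu+O\big(\varepsilon_0(\norm H+\norm{\nabla_yu})\big)$ pointwise. The lemma follows for small $\varepsilon_0$.
\end{proof}

\section{Main Result}

We can now prove the counterpart of Theorem~\ref{thm:DR} for periodic sets.

\begin{theorem}\label{main}
For a lattice $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is perfect and braced, and all its shells are $2$-designs.
\item For every $L$ there are arbitrarily large $c$ such that $(0,0)$ is a local minimum of $E_{f_c}$ among deformations of period $L$.
\item For every $L$ there are arbitrarily large $s$ such that $(0,0)$ is a local minimum of $E_{p_s}$ among deformations of period $L$.
\item There are $c_0,s_0,\varepsilon>0$ with the following property. Let $f=f_c$ with $c\ge c_0$, or $f=p_s$ with $s\ge s_0$. Then
\[
E_f(H,u)>E_f(0,0)
\]
for every deformation, of any period, with $\norm H\le\varepsilon$ and $\Lip(u)\le\varepsilon$, unless $H=0$ and $u$ is constant.
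\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (4) implies (2) and (3). Write $g=-f'$, a positive decreasing function.

Assume (2) or (3). For fixed $\alpha_0$, as $c$ or $s$ tends to infinity,
\begin{equation}\label{dominate}
\sum_{\alpha>\alpha_0}\alpha^2n_\alpha\left(g(\alpha)+f''(\alpha)\right)=o\big(g(\alpha_0)\big).
\end{equation}
Suppose that some shell is not a $2$-design, and let $S_{\alpha_0}$ be the first one. Then $\sum_{S_{\alpha_0}}H[w]\ne0$ for some $H$ of trace zero. By \eqref{dominate}, the linear term of Lemma~\ref{taylor} is eventually nonzero, a contradiction.

Suppose next that $H\neq0$ vanishes on $S_\mu$. Then $\Tr H=0$ by \eqref{design}, and the quadratic term in $H$ is asymptotic to $-\frac12g(\mu)\sum_{S_\mu}H^2[w]<0$. Hence $\Lambda$ is perfect. So far this is the lattice argument behind Theorem~\ref{thm:DR}.

Suppose finally that the shortest vectors of $\Lambda\setminus M$ are orthogonal to a unit vector $v$. Let $w_0$ be one of them and $\alpha_0$ its norm. As $\Lambda/M$ is finitely generated, there is a character $\chi$ of finite order which is trivial on $M$ and has $\chi(w_0)\ne1$. Then $\psi$ vanishes on the shells below $\alpha_0$, and $\psi(w)(w\cdot v)=0$ on $S_{\alpha_0}$. By \eqref{dominate},
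\[
D_f(\chi,v)\sim-g(\alpha_0)\sum_{w\in S_{\alpha_0}}\psi(w)<0 .
\]
This contradicts Corollary~\ref{test}(1), and (1) is proved.

Now assume (1). For $\norm H\le1$ we have
\begin{equation}\label{linear}
\sum_{w\in S_\alpha}\mean{\delta_w}=\frac{\alpha n_\alpha}d\left(\Tr e^H-d\right)+\sum_{w\in S_\alpha}\mean{e^H[\nabla_wu]}\le C_1\alpha n_\alpha\cN_\alpha ,
\end{equation}
with $C_1$ independent of $\alpha$ and of the deformation. The equality comes from \eqref{meandelta} and \eqref{design}. Since $\Tr H=0$, the inequality is clear for $\alpha\le R$. For $\alpha>R$, write $w$ as a sum of $O(\norm w)$ vectors of norm at most $R$, and use that $w\mapsto\mean{\norm{\nabla_wu}^2}^{1/2}$ is subadditive.

Put $\lambda=g(\alpha)/f(\alpha)$, which equals $c$ or $s/\alpha$. As $\log f$ is convex,
\[
f(\alpha+\delta)-f(\alpha)\ge g(\alpha)\,\frac{e^{-\lambda\delta}-1}\lambda\ge-g(\alpha)\delta
\qquad(\delta>-\alpha).
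\]
The quotient in the middle is nondecreasing in $\lambda$, and $e^{-t}\ge1-t+t^2/3$ for $|t|\le1$. So for every $K>0$,
\begin{equation}\label{convex}
f(\alpha+\delta)-f(\alpha)\ge g(\alpha)\left(-\delta+\tfrac K3\delta^2\right)\qquad\text{if }\lambda\ge K\text{ and }|\delta|\le1/K .
\end{equation}
Given $K$, let $c_0=\max(1,K)$ and $s_0=\max(d,KR)$. Choose $\varepsilon<\min(1,\varepsilon_0)$ so small that $|\delta_y|\le1/K$ whenever $\norm y^2\le R$. Then \eqref{convex} applies to all shells up to $R$, and with \eqref{linear} we obtain
\[
E_f(H,u)-E_f(0,0)\ge\frac K3\sum_{0<\norm y^2\le R}g(\norm y^2)\mean{\delta_y^2}-C_1\sum_\alpha\alpha n_\alpha\,g(\alpha)\cN_\alpha .
\]
Let $T=\max_{\alpha\le R}g(\alpha)\cN_\alpha$. Since $g$ decreases, Lemma~\ref{korn} shows that the first sum is at least $\eta T$. For $\alpha>R$ we have $g(\alpha)\cN_\alpha\le Tg(\alpha)/g(R)$, and $g(\alpha)/g(R)$ is at most $e^{R-\alpha}$, respectively $(R/\alpha)^{d+1}$. Hence the second sum is at most $C_2T$, with $C_2$ independent of $K$ and $f$. Therefore
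\[
E_f(H,u)-E_f(0,0)\ge\left(K\eta/3-C_1C_2\right)T .
\]
Take $K>3C_1C_2/\eta$. If $T=0$, then $\cN_R=0$, so $H=0$ and $u$ is constant. This proves (4).
\end{proof}

\begin{ex*}
Every irreducible root lattice of rank at least $2$ is perfect, and its shells are $2$-designs because the Weyl group acts irreducibly. The roots not orthogonal to a given root span $\R^d$, since otherwise a product of two linear forms would vanish on $S_\mu$. By Lemma~\ref{triangles} these lattices satisfy (4), although only five of them have $4$-designs as shells.
\end{ex*}

\begin{ex*}
Let $\Lambda$ be integral with $\mu=3$, and suppose it has two orthogonal minimal vectors $x,y$. The subgroup $M=\{w:\norm w^2+w\cdot x\text{ is even}\}$ misses $y$. Every minimal $w$ has $w\cdot x\in\{0,\pm1,\pm3\}$, so $S_3\setminus M\subset x^\perp$ and $\Lambda$ is not braced. This applies to the shorter Leech lattice in $\R^{23}$: its $2300$ pairs of minimal vectors exceed the bound $276$ for equiangular lines, so two of them are orthogonal. All its shells are $7$-designs \cite{Pac}. Thus Assertion~\ref{ass} remains false with $7$ in place of $4$.
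\end{ex*}

In dimension $7$ the failure is not confined to steep potentials. Recall that all shells of $\sA_2$, $\sD_4$, $\sE_6$, $\sE_7$, $\sE_8$ and their duals are $4$-designs \cite{Ven,Cou}.

\begin{theorem}\label{thm:E7}
The lattice $\sE_7^*$ is a strict local minimum among lattices for every $f_c$ and every $p_s$. However, there is a continuous family of $2$-periodic sets $X_t$ of constant density, with $X_0=\sE_7^*$, such that
\[
E(f,X_t)<E(f,\sE_7^*)\qquad(0<t<1/\sqrt2)
\]
for every completely monotonic $f\neq0$ with $E(f,\sE_7^*)<\infty$.
\end{theorem}

\begin{proof}
The form \eqref{Hterm} is positive definite for every $p_s$. For $f_c$ with $c\ge3$ it is positive definite for both $\sE_7^*$ and $\sE_7$. If $c<3$, then $\pi^2/c>3$, and \eqref{poisson} transfers the result from $\sE_7$ to $\sE_7^*$.

Realize $\sE_7$ as the lattice generated by $\sD_6\oplus\sqrt2\,\Z$ and $(-\frac12,\frac12,\dots,\frac12,\frac1{\sqrt2})$. Its dual is $M\cup(h+M)$, where
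\[
M=\Big\{\big(x,\tfrac j{\sqrt2}\big):x\in\Z^6,\ j\in\Z,\ \textstyle\sum x_i\equiv j\bmod2\Big\},\qquad h=(\tfrac12,\dots,\tfrac12,0).
\]
Put $X_t=M\cup(h+te_7+M)$. The coset $h+M$ consists of the points $(x,j/\sqrt2)$ with $x\in(\frac12+\Z)^6$ and $\sum(x_i-\frac12)\equiv j\bmod 2$. Changing the sign of $x_1$ changes the parity of this sum and preserves $\norm x$. Hence
\[
E(f_c,X_t)=E(f_c,M)+\frac12\Big(\sum_{x\in\frac12+\Z}e^{-cx^2}\Big)^6\sum_{j\in\Z}e^{-c(t+j/\sqrt2)^2}.
\]
By Poisson summation, the last sum is $\sqrt{2\pi/c}\sum_{k\in\Z}e^{-2\pi^2k^2/c}\cos(2\sqrt2\,\pi kt)$. It is strictly smaller for $0<t<1/\sqrt2$ than for $t=0$. By Bernstein's theorem, a general $f$ is an integral of the $f_c$, $c\geq0$, against a nonzero positive measure. Finite energy excludes an atom at $c=0$, and the result follows.
\end{proof}

This also disproves \cite[Corollary 4.5]{CS}, which transfers optimality for all Gaussians from lattices to periodic sets. The sliding motion is that of the fluid diamond packings of Conway and Sloane \cite{CS95}, and related $2$-periodic sets occur in the experiments of \cite{CKS}.

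\section{Inverse Power Laws in Small Dimension}

\begin{theorem}\label{thm:small}
Let $d\le9$, and let $\Lambda\subset\R^d$ be a lattice whose shells are $4$-designs and which is not similar to $\sE_7^*$. Then $\Lambda$ is locally $p_s$-optimal for every $s>d/2$, and locally $f_c$-optimal for all large $c$.
\end{theorem}

Fix $\chi\ne1$ and a unit vector $v$, and put
\[
P_\alpha=\frac1{n_\alpha}\sum_{w\in S_\alpha}\psi(w),\qquad
Q_\alpha=\frac1{\alpha n_\alpha}\sum_{w\in S_\alpha}\psi(w)(w\cdot v)^2 ,
\]
so that $0\le Q_\alpha\le P_\alpha$. With $\Phi(c)=\sum_\alpha n_\alpha e^{-c\alpha}(2c\alpha Q_\alpha-P_\alpha)$, we have
\begin{equation}\label{Dps}
D_{p_s}(\chi,v)=s\sum_\alpha n_\alpha\alpha^{-s-1}\big((2s+2)Q_\alpha-P_\alpha\big)=\frac1{\Gamma(s)}\int_0^\infty c^s\,\Phi(c)\,dc .
\end{equation}
We bound $\Phi(c)$ from below by the geometry of the first shells when $c$ is large, and by a correlation inequality when $c$ is small.

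\subsection{Inequalities on shells}

Let $x_1,\dots,x_N$ be distinct points with differences in $\Lambda$, and let $b_i$ be real numbers with sum zero. Then
\begin{equation}\label{negtype}
\sum_{i<j}b_ib_j\,\psi(x_i-x_j)=-\frac12\Big|\sum_ib_i\chi(x_i-x_1)\Big|^2\le0 .
\end{equation}
For $d\ge3$, call a shell \emph{homogeneous} if $\Aut\Lambda$ is transitive on it and the stabilizer of one of its vectors $w$ acts irreducibly on $w^\perp$. Put
\[
X_\alpha=dQ_\alpha-P_\alpha,\qquad Y_\alpha=P_\alpha-Q_\alpha\ge0 .
\]

\begin{lemma}\label{fields}
Suppose that each $x_i-x_j$, $i<j$, lies in a homogeneous shell. Let $\alpha_{ij}$ be its norm and $e_{ij}$ the unit vector in its direction. If $a_1,\dots,a_N\in\R^d$ have sum zero, then
\[
\sum_{i<j}\Big((a_i\cdot e_{ij})(a_j\cdot e_{ij})\,X_{\alpha_{ij}}+(a_i\cdot a_j)\,Y_{\alpha_{ij}}\Big)\le0 .
\]
In particular, if $N\ge3$ and all $\alpha_{ij}$ equal $\mu$, then
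\begin{equation}\label{simplex}
\kappa\,Q_\mu\ge P_\mu,\qquad\kappa=\frac{Nd-2}{N-2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{negtype} to the points $gx_i$ and the numbers $ga_i\cdot v$, and average over $g\in\Aut\Lambda$. Fix $i<j$ and put $e=e_{ij}$, $b=(a_i\cdot e)(a_j\cdot e)$. The average of the form $z\mapsto(a_i\cdot z)(a_j\cdot z)$ under the stabilizer of $e$ has trace $a_i\cdot a_j$ and value $b$ at $e$. By irreducibility it equals
\[
b\,(e\cdot z)^2+\frac{a_i\cdot a_j-b}{d-1}\left(\norm z^2-(e\cdot z)^2\right).
\]
By transitivity, the pair $(i,j)$ therefore contributes $\big(bX_{\alpha_{ij}}+(a_i\cdot a_j)Y_{\alpha_{ij}}\big)/(d-1)$.

For \eqref{simplex}, let $a_i$ be the position of $x_i$ relative to the centroid. Then $b=-\mu/4$ and $a_i\cdot a_j=-\mu/(2N)$, so $NX_\mu+2Y_\mu\ge0$.
\end{proof}

The root shells of $\sD_4$, $\sE_6$, $\sE_7$ are homogeneous, the stabilizers containing the Weyl groups of type $B_3$, $A_5$, $D_6$. The norms of $\sE_6^*$ are $\frac43,2,\frac{10}3,\dots$, with $n_{4/3}=54$ and $n_2=72$. Its second shell is the root system, and its first shell is also homogeneous, with stabilizer of type $D_5$. We use the model
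\[
\sE_6^*=\{(z_1,z_2,z_3)\in(\sA_2^*)^3: z_1+z_2+z_3\in\sA_2\}\subset\C^3,\qquad \sA_2^*=\sqrt{2/3}\;\Z[\omega],
\]
where $\omega=e^{2\pi i/3}$; see \cite[Ch.~4]{SPLAG} for these lattices. Consider the nine points
\begin{equation}\label{nine}
\sqrt{2/3}\;\zeta e_j\qquad(\zeta^3=1,\ j=1,2,3).
\end{equation}
Their differences lie in $\sE_6^*$. The $9$ pairs with equal $j$ give norm $2$, and the other $27$ pairs give norm $4/3$. From now on $\theta=\omega-\omega^2=i\sqrt3$.

\begin{lemma}\label{hexagon}
For $\sA_2$ and $\sE_6^*$ we have $(3d-2)Q_\alpha\ge P_\alpha$ for all $\alpha$.
\end{lemma}

For $\sA_2$ this is the inequality on hexagons in \cite{Leb}.

\begin{proof}
Both lattices are stable under $\omega$. Apply \eqref{negtype} to $x_j=\omega^jw/\theta$ and $b_j=x_j\cdot v$, for $j$ modulo $3$. Here $x_{j+1}-x_{j+2}=\omega^jw$ and $-4b_{j+1}b_{j+2}=(\omega^jw\cdot v)^2-b_j^2$. Summing over $w\in S_\alpha$ gives
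\[
3\sum_{w\in S_\alpha}\psi(w)(w\cdot v)^2\ge\sum_{w\in S_\alpha}\psi(w)(Jw\cdot v)^2,
\]
where $J$ is multiplication by $i$. The same holds for every conjugate of $J$ under the Weyl group. This group acts irreducibly on $\bigwedge^2\R^d$, by Steinberg's theorem on exterior powers of reflection representations. So the mean of $(Jw\cdot v)^2$ over the conjugates is a constant times $\norm w^2-(w\cdot v)^2$. Summing over $v$ in an orthonormal basis shows that the constant is $1/(d-1)$.
\end{proof}

\begin{lemma}\label{growth}
For $\sD_4$, $\sE_6$, $\sE_7$ and $\sE_6^*$ we have $P_\alpha\le(\alpha/\mu)P_\mu$ for all $\alpha$. In particular $P_\mu>0$.
\end{lemma}

\begin{proof}
We first check $P_2\le(2/\mu)P_\mu$, which needs proof only for $\sE_6^*$. Apply \eqref{negtype} to the points \eqref{nine}, with coefficients $1,-1,0$ for $j=1,2,3$, and average over $\Aut\Lambda$. This gives $6P_2\le9P_{4/3}$.

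Let $\bar\psi(w)$ be the mean of $\psi$ on the Weyl orbit of $w$. We prove $\bar\psi(w)\le\norm w^2P_\mu/\mu$ by induction on the norm. Equality holds for $w=0$, and for the minimal vectors of $\sE_6^*$, which form two opposite orbits. Every other $w$ has $\norm w^2>(d+2)/6$. By \eqref{design}, summing over the roots $\beta$,
\[
\sum_\beta(w\cdot\beta)^4=\frac{6\norm w^2}{d+2}\sum_\beta(w\cdot\beta)^2>\sum_\beta(w\cdot\beta)^2 .
\]
So some root has $m=w\cdot\beta\ge2$. Write $w=y+\frac m2\beta$, $\chi(x)=e^{ik\cdot x}$ and $t=k\cdot\beta/2$. Let $r$ be the reflection in $\beta^\perp$. Then
\begin{align*}
\psi(w)+\psi(rw)-\psi(w-\beta)-\psi(r(w-\beta))&=4\cos(k\cdot y)\sin((m-1)t)\sin t\\
&\le4(m-1)\sin^2t=2(m-1)\psi(\beta).
\end{align*}
Averaging over the Weyl group gives $\bar\psi(w)\le\bar\psi(w-\beta)+(m-1)P_2$. Since $\norm w^2-\norm{w-\beta}^2=2(m-1)$, the induction is complete.
\end{proof}

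\subsection{A bound for flat Gaussians}

\begin{lemma}\label{flat}
For the lattices of Lemma~\ref{growth} and all $c>0$,
\[
\Phi(c)\ge-\rho(c)P_\mu,\qquad\text{where}\quad\rho(c)=\frac{\big(c^{d/2}\Theta(c)\big)'}{\mu\,c^{d/2}}\ge0 .
\]
\end{lemma}

\begin{proof}
We use a correlation inequality of Regev and Stephens-Davidowitz \cite{RS}, and include a proof by the same duplication of variables. With $\chi(x)=e^{ik\cdot x}$, the substitution $(x,y)\mapsto(x+y,x-y)$ gives
\begin{multline*}
\sum_{x,y\in\Lambda}\big(\psi(x)-\psi(y)\big)\big((x\cdot v)^2-(y\cdot v)^2\big)e^{-c\norm x^2-c\norm y^2}\\
=2\sum_{C\in\Lambda/2\Lambda}\Big(\sum_{z\in C}\sin\big(\tfrac12k\cdot z\big)(z\cdot v)e^{-c\norm z^2/2}\Big)^2\ge0 .
\end{multline*}
By \eqref{design}, $\sum_x(x\cdot v)^2e^{-c\norm x^2}=-\Theta'/d$. Put $\tau=-2c\Theta'/(d\Theta)$. Then $(c^{d/2}\Theta)'=\frac d2c^{d/2-1}(1-\tau)\Theta$, so $\tau\le1$ by \eqref{poisson}. Expanding the double sum, we find
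\[
2c\sum_\alpha\alpha n_\alpha e^{-c\alpha}Q_\alpha\ge\tau\sum_\alpha n_\alpha e^{-c\alpha}P_\alpha .
\]
Lemma~\ref{growth} bounds the last sum by $-P_\mu\Theta'/\mu\le P_\mu d\,\Theta/(2c\mu)$. Therefore $\Phi(c)\ge-(1-\tau)P_\mu d\,\Theta/(2c\mu)=-\rho(c)P_\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

By Venkov's classification \cite{Ven}, a lattice of dimension $2\le d\le9$ whose minimal vectors form a $4$-design is similar to one of $\sA_2$, $\sD_4$, $\sE_6$, $\sE_6^*$, $\sE_7$, $\sE_7^*$, $\sE_8$. By Theorem~\ref{main} it suffices to treat $p_s$. The lattice $\sE_8$ is a global minimizer \cite{CKMRV}. In the other cases we show that \eqref{Dps} is positive and apply Corollary~\ref{test}(2). For $\sA_2$ this is immediate from Lemma~\ref{hexagon}.

We use the following observation. Suppose that a function $\phi$ is $\le0$ on $(0,c_1)$ and $\ge0$ on $(c_1,\infty)$. Then
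\begin{equation}\label{signchange}
\int_0^\infty c^s\phi(c)\,dc\ge c_1^{s-d/2}\int_0^\infty c^{d/2}\phi(c)\,dc\qquad(s\ge d/2).
\end{equation}

\medskip
\noindent\emph{The lattices $\sD_4$, $\sE_6$, $\sE_7$.} They contain $\sA_3$, $\sA_5$, $\sA_7$, so \eqref{simplex} holds with $N=4,6,8$, that is, with $\kappa=7,\frac{17}2,9$. Using also $Q_\alpha\ge0$ and Lemmas~\ref{growth} and~\ref{flat}, we get $\Phi\ge P_2\phi$. Here $\phi=-\rho$ on $(0,2)$, and
\[
\phi(c)=n_2\Big(\frac{4c}\kappa-1\Big)e^{-2c}-\sum_{\alpha\ge4}\frac\alpha2n_\alpha e^{-c\alpha}\qquad(c\ge2).
\]
As $e^{2c}\phi(c)$ increases to infinity on $[2,\infty)$, \eqref{signchange} applies. From $(c/2)^{d/2}\le e^{d(c-2)/4}$ we obtain
\[
I_\alpha:=\int_2^\infty(c/2)^{d/2}e^{-c\alpha}\,dc\le\frac{e^{-2\alpha}}{\alpha-d/4}.
\]
In each case $0\le\kappa-d-2\le2-d/4$. An integration by parts gives
\[
\int_2^\infty(c/2)^{d/2}\Big(\frac{4c}\kappa-1\Big)e^{-2c}\,dc=\frac{4e^{-4}-(\kappa-d-2)I_2}\kappa\ge\frac{3e^{-4}}\kappa .
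\]
Also $\frac\alpha2I_\alpha\le e^{-2\alpha}$ for $\alpha\ge4$. Hence $\int_0^\infty(c/2)^{d/2}\phi\,dc\ge3n_2e^{-4}/\kappa-\sigma_1-\sigma_2$, where
\[
\sigma_1=\sum_{\alpha\ge4}n_\alpha e^{-2\alpha},\qquad
\sigma_2=\int_0^2(c/2)^{d/2}\rho\,dc=\frac12\Big(1+n_2e^{-4}+\sigma_1-\frac{(\pi/2)^{d/2}}{\covol\Lambda}\Big).
\]
The packing bound $n_\alpha\le(1+\sqrt{2\alpha})^d$ shows that the even norms $\alpha\ge10$ contribute less than $4\cdot10^{-4}$ to $\sigma_1$. The remaining coefficients are listed in \cite[Ch.~4]{SPLAG}:
\[
\begin{array}{c|c|c|c|c|c}
\Lambda&\covol\Lambda&n_2,\ n_4,\ n_6,\ n_8&3n_2e^{-4}/\kappa&\sigma_1&\sigma_2\\ \hline
\sD_4&2&24,\ 24,\ 96,\ 24&>0.18&<0.01&<0.11\\
\sE_6&\sqrt3&72,\ 270,\ 720,\ 936&>0.46&<0.10&<0.10\\
\sE_7&\sqrt2&126,\ 756,\ 2072,\ 4158&>0.76&<0.27&<0.08
\end{array}
\]
The integral is positive in each case, as required.

\medskip
\noindent\emph{The lattice $\sE_6^*$.} Here we treat the first two shells together. Write $X,Y$ for $X_{4/3},Y_{4/3}$ and $X',Y'$ for $X_2,Y_2$. Apply Lemma~\ref{fields} to the points \eqref{nine}, with three choices of the vector $a$ attached to $(\zeta,j)$. The table gives these choices and the resulting coefficients.
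\[
\begin{array}{ccc|cccc}
j=1&j=2&j=3&X&Y&X'&Y'\\ \hline
\zeta e_1&\zeta e_2&\zeta e_3&-27/2&0&-27/4&-9/2\\
\zeta e_2&\zeta e_1&0&-9/4&0&0&-3\\
(1+\zeta^2)e_1&-e_1/2&-e_1/2&-9/2&-27/4&9/4&3
\end{array}
\]
Thus the quantities
\[
U_1=6X+3X'+2Y',\qquad U_2=\tfrac32X+2Y',\qquad U_3=6X+9Y-3X'-4Y'
\]
are nonnegative. Let $Z=U_1+U_2+U_3=\frac{27}2X+9Y$. From $5Q_\alpha=X_\alpha+Y_\alpha$ and $5P_\alpha=X_\alpha+6Y_\alpha$ we obtain
\begin{align*}
5P_{4/3}&=\tfrac2{27}Z+\tfrac{16}3Y,\\
5\cdot54\left(\tfrac83cQ_{4/3}-P_{4/3}\right)&=\left(\tfrac{32}3c-4\right)Z+48(c-6)Y,\\
5\cdot72\left(4cQ_2-P_2\right)&=(48c+8)U_1-160U_2-(48c-32)U_3+48(9c-6)Y .
\end{align*}
Let $c\ge12/5$. The shells with $\alpha\ge10/3$ have $2c\alpha\ge16$, so their contribution to $\Phi(c)$ is nonnegative by Lemma~\ref{hexagon}. Moreover $160e^{-2c/3}<33$ and $(48c-32)e^{-2c/3}<33$. It follows that $5\Phi\ge\phi_1Z+\phi_2Y$, where
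\[
\phi_1(c)=\left(\tfrac{32}3c-37\right)e^{-4c/3},\qquad
\phi_2(c)=48\left(c-6+(9c-6)e^{-2c/3}\right)e^{-4c/3}.
\]
For $c<12/5$ the same inequality holds with $\phi_1=-\frac2{27}\rho$ and $\phi_2=-\frac{16}3\rho$, by Lemma~\ref{flat}. Both expressions in parentheses increase with $c$, the second having derivative at least $1-9e^{-22/9}>0$. So \eqref{signchange} applies to $\phi_1$ and $\phi_2$.

The elementary integrals $\int_{12/5}^\infty c^ke^{-c\alpha}\,dc$ have the following values, to within $10^{-4}$:
\[
\begin{array}{c|cc}
&k=3&k=4\\ \hline
\alpha=4/3&1.1438&4.4458\\
\alpha=2&0.1103&0.3572
\end{array}
\]
They give $\int_{12/5}^\infty c^3\phi_1\,dc>5$ and $\int_{12/5}^\infty c^3\phi_2\,dc>6$. On the other hand, with $a=5\pi^2/12$, formula \eqref{poisson} and the bound $\sigma_1<0.1$ for $\sE_6$ give
\[
\int_0^{12/5}c^3\rho\,dc=\frac{3\sqrt3\,\pi^3}4\big(\Theta_{\sE_6}(a)-1\big)\le\frac{3\sqrt3\,\pi^3}4\big(72e^{-2a}+0.1\,e^{-4(a-2)}\big)<0.8 .
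\]
Since $\frac{16}3\cdot0.8<5$, both integrals $\int_0^\infty c^3\phi_i\,dc$ are positive. Finally, $Z$ and $Y$ are nonnegative and not both zero, because $P_{4/3}>0$. So \eqref{Dps} is positive for all $s>3$. \qed

\section{Inverse Power Laws in Large Dimension}

Theorems~\ref{main} and~\ref{thm:small} suggest that Assertion~\ref{ass}(a) might hold for all braced lattices. We disprove this with a ternary analogue of the Barnes--Wall lattices. The same estimates give almost the whole range for the Barnes--Wall lattices themselves.

\subsection{Two families of lattices}

Both families are generated by the stabilizer states of quantum information theory, and the constructions are not new; see \cite{NRS}. Below, $A$ is an affine subspace of $\F_p^n$ and $q:A\to\F_p$ is a polynomial function of degree at most $2$. The coordinate vectors are denoted by $e_x$, $x\in\F_p^n$.

For $p=2$ and $n\ge3$ let $d=2^n$. The Barnes--Wall lattice $\mathsf B_n\subset\R^{\F_2^n}$ is generated by the set of unit vectors
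\[
\Sigma=\{2^{-(\dim A)/2}(-1)^q\,\mathbf 1_A:\ \operatorname{codim}A\text{ even}\}.
\]
A subgroup $G$ of index $2$ in the real Clifford group permutes $\Sigma$ transitively, and all its orbits are $4$-designs \cite{NRS,Bac}. The Hadamard transform in one variable maps $\Sigma$ isometrically onto the analogous set with odd codimension. We may therefore use a model in which $\dim A$ is even, or one in which it is odd.

For $p=3$ let $d=2\cdot3^n$. The lattice $\mathsf T_n\subset\C^{\F_3^n}=\R^d$ is generated by the set of unit vectors
\[
\Sigma=\{\pm\theta^{-\dim A}\omega^q\,\mathbf 1_A\}.
\]
Let $G$ be generated by the multiplications by $\pm\omega^q$, the affine permutations of $\F_3^n$, and the Fourier transform $\theta^{-1}(\omega^{xy})_{x,y\in\F_3}$ in the first variable. This transform preserves $\Sigma$. Indeed, if $A$ is not invariant under translation of the first variable, it raises $\dim A$ by one. Otherwise the sum over that variable produces either a Gauss sum $\pm\theta$, or a factor $3=-\theta^2$ and one affine condition. Each element of $\Sigma$ is obtained from $e_0$ by the generators, so $G$ is finite and transitive on $\Sigma$.

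Up to scalars, $G$ is the Clifford group, which is a unitary $2$-design \cite{GAE}. So polynomials of bidegree $(1,1)$ and $(2,2)$ have the same mean on an orbit as on the sphere containing it. Those of bidegree $(a,b)$ with $0<|a-b|\le4$ have mean zero, because $G$ contains the sixth roots of unity. Thus all orbits are $4$-designs.

In both families, all shells are therefore $4$-designs.

\begin{lemma}\label{gap}
In both families $S_\mu=\Sigma$, and all other nonzero vectors have norm at least $4/3$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/p}$ and $\varpi=1-\zeta$. For a lattice vector $x$ let $\tilde x=2^{n/2}x$, respectively $\tilde x=\theta^nx$, where for $p=2$ we use even codimension. The coordinates of $\tilde x$ lie in $\Z[\zeta]$. For $x\in\Sigma$, the vector $\tilde x$ is congruent modulo $\varpi^2$ to $\pm(1-\varpi q)$, to $\pm\varpi\mathbf 1_A$ with $\mathbf 1_A$ of degree $2$, or to $0$. Hence every lattice vector satisfies
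\[
\tilde x\equiv a-\varpi q\pmod{\varpi^2}
\]
for some $a\in\Z$ and some polynomial $q$ of degree at most $2$ on $\F_p^n$. Let $x\neq0$.

Suppose that $p\mid a$ for every vector in the orbit of $x$. Then $z=|(g\tilde x)(0)|^2$ satisfies $z^2\ge|\varpi|^2z$ for all $g\in G$. By \eqref{design}, the mean of $z$ is $\norm x^2$. The mean of $z^2$ is at most $3\norm x^4$ for $p=2$, and at most $2\norm x^4$ for $p=3$. As $|\varpi|^2$ is $4$, respectively $3$, we get $\norm x^2\ge4/3$.

Otherwise, after applying an element of $G$, we have $a\equiv\pm1\pmod{\varpi^2}$. So $\tilde x\equiv\tilde\sigma\pmod{\varpi^2}$ for some $\sigma\in\Sigma$ of full support. Each coordinate $y$ of $\tilde x-\tilde\sigma$ is zero or has $|y|\ge3$, so $|\epsilon+y|^2\ge1+|y|^2/3$ whenever $|\epsilon|=1$. Summing over the coordinates gives
\[
\norm x^2\ge1+\tfrac13\norm{x-\sigma}^2 .
\]
The two cases together show that $\mu=1$. The last inequality then gives $x=\sigma$ or $\norm x^2\ge4/3$.
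\end{proof}

\begin{lemma}\label{tail}
In both families, for large $n$ and all $t\ge d/2+1/d$,
\[
\sum_{\norm w>1}\norm w^{-2t}\le e^{-d/10}.
\]
\end{lemma}

\begin{proof}
Take a model with $e_0\in\Sigma$. By transitivity, all inner products lie in $\frac1m\Z$, where $m=2^{\lfloor n/2\rfloor}$, respectively $m=2\cdot3^{\lceil n/2\rceil}$. In both cases $m\le3\sqrt d$. We count vectors as in \cite{RS2}. Distinct vectors of norm $k/m$ have at most $2k$ possible inner products. By the absolute bound of \cite{DGS}, there are at most $\binom{d+2k}{2k}\le(d+1)^{2k}$ such vectors. Hence $\Theta(c_1)\le2$ for
\[
c_1=m\log\big(2(d+1)^2\big)=O(\sqrt d\log d).
\]
For $c\le c_1$, \eqref{poisson} gives $\Theta(c)\le2(c_1/c)^{d/2}$. For $c\ge c_1$, Lemma~\ref{gap} gives $\sum_{\norm w>1}e^{-c\norm w^2}\le2e^{-4(c-c_1)/3}$. It suffices to take $t=d/2+1/d$. Integrating against $c^{t-1}\,dc/\Gamma(t)$, we obtain
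\[
\sum_{\norm w>1}\norm w^{-2t}\le\frac{2d\,c_1^t}{\Gamma(t)}+2e^{4c_1/3}\Big(\frac34\Big)^t .
\]
The first term decays faster than exponentially in $d$, and $\frac12\log\frac43>\frac1{10}$.
\end{proof}

\subsection{The range of exponents}

\begin{theorem}\label{thm:large}
For all sufficiently large $n$ the following hold.
\begin{enumerate}
\item The lattice $\mathsf B_n$ is locally $p_s$-optimal for every $s\ge d/2+2/d$.
\item The lattice $\mathsf T_n$ is braced and all its shells are $4$-designs, but it is not locally $p_s$-optimal for any $s$ with $d/2<s\le4d/7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In the model with $\dim A$ even, the stabilizer of $e_0\in\Sigma$ contains $\mathrm{GL}_n(\F_2)$ and the multiplications by $(-1)^\ell$ with $\ell$ linear. It therefore acts irreducibly on $e_0^\perp$, and $\Sigma$ is homogeneous. In the model with $\dim A$ odd, the $d$ points $e_x/\sqrt2$ have their differences in $\Sigma$. So \eqref{simplex} holds with $N=d$, that is, with $\kappa=d+2+2/(d-2)$.

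Return to the first model, where $m\Sigma\subset\Z^d$ for $m=2^{\lfloor n/2\rfloor}$. Write $w\neq0$ as an integral combination of $\Sigma$ and reduce the coefficients modulo $m$. This expresses $w$ as a sum of at most $m|\Sigma|$ minimal vectors and a vector of $\Z^d$, which in turn is a sum of minimal vectors $\pm e_x$. As $|\Sigma|=e^{O(n^2)}$, in all $e^{O(n^2)}\norm w$ minimal vectors suffice. Subadditivity gives $\psi(w)\le e^{O(n^2)}\norm w^2n_1P_1$. By \eqref{Dps} and Lemma~\ref{tail},
\[
\frac1sD_{p_s}(\chi,v)\ge n_1P_1\Big(\frac{2s+2}\kappa-1-e^{O(n^2)}e^{-d/10}\Big).
\]
For $s\ge d/2+2/d$ and large $d$ we have $(2s+2)/\kappa-1\ge d^{-2}$. Also $P_1>0$ for $\chi\ne1$. So Corollary~\ref{test}(2) applies.

(2) For $x\neq0$ and $a,b\in\F_3$, the two minimal vectors
\[
\theta^{-1}(\omega e_0+\omega^ae_x+\omega^be_{-x}),\qquad-\theta^{-1}(\omega^2e_0+\omega^ae_x+\omega^be_{-x})
\]
have sum $e_0$. As $x,a,b$ vary they span $\R^d$. By transitivity and Lemma~\ref{triangles}, $\mathsf T_n$ is braced.

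Put $z(w)=\theta^nw(0)\in\Z[\omega]$, and take
\[
\chi(w)=i^{\,2\re z(w)},\qquad v=i\,3^{n/2}\theta^{-n}e_0 .
\]
Then $\chi$ has order $4$, $\norm v=1$, and $d\,(w\cdot v)^2=2(\im z(w))^2$. Among the vectors of $\Sigma$ with $\operatorname{codim}A=j$, a proportion $3^{-j}$ have $z\neq0$. On these, $z$ is equidistributed on the six numbers $\pm\theta^j\omega^a$. Over these six values, the means of $\psi$ and of $2\psi\cdot(\im z)^2$ are
\[
\tfrac43\ \text{ and }\ 3^j\quad(j\text{ even}),\qquad\qquad\tfrac23\ \text{ and }\ 3^{j-1}\quad(j\text{ odd}).
\]
Counting signs, affine subspaces and polynomials, the number of vectors of $\Sigma$ with $\operatorname{codim}A=j$ is
\[
\nu_j=2\cdot3^j\binom nj_{\!3}\,3^{(n-j+1)(n-j+2)/2},\qquad\text{so}\qquad\frac{\nu_j}{\nu_{j-1}}=\frac{1-3^{j-1-n}}{3^j-1}.
\]
Consequently
\begin{align*}
n_1P_1&\ge\tfrac43\nu_0+\tfrac29\nu_1=\left(\tfrac{13}9-o(1)\right)\nu_0,\\
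d\,n_1Q_1&\le\nu_0+\tfrac13\nu_1+\sum_{j\ge2}\nu_j\le\left(1+\tfrac16+\tfrac1{16}+\tfrac1{400}\right)\nu_0<1.24\,\nu_0 .
\end{align*}
For $d/2<s\le4d/7$, formula \eqref{Dps} and Lemma~\ref{tail} with $t=s+1$ now give
\[
\frac1sD_{p_s}(\chi,v)\le\left(\tfrac87\cdot1.24-\tfrac{13}9+o(1)\right)\nu_0+(4s+4)e^{-d/10}.
\]
This is negative for large $n$, uniformly in $s$, and Corollary~\ref{test}(1) applies.
\end{proof}

\begin{rem*}
We have not decided whether the Barnes--Wall lattices are locally $p_s$-optimal in the remaining interval $d/2<s<d/2+2/d$. We also do not know how large the least admissible exponent can be for a braced lattice of dimension $d$ whose shells are $4$-designs. The constant $4/7$ has not been optimized.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{Bac} C.~Bachoc, \emph{Designs, groups and lattices}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 25--44.

\bibitem{BBC} A.~Bezdek, K.~Bezdek and R.~Connelly, \emph{Finite and uniform stability of sphere packings}, Discrete Comput. Geom. \textbf{20} (1998), 111--130.

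\bibitem{BH} M.~Born and K.~Huang, \emph{Dynamical theory of crystal lattices}, Clarendon Press, Oxford, 1954.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko and M.~Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and interpolation formulas}, Ann. of Math. (2) \textbf{196} (2022), 983--1082.

\bibitem{CKS} H.~Cohn, A.~Kumar and A.~Sch\"urmann, \emph{Ground states and formal duality relations in the Gaussian core model}, Phys. Rev. E \textbf{80} (2009), 061116.

\bibitem{CS95} J.~H.~Conway and N.~J.~A.~Sloane, \emph{What are all the best sphere packings in low dimensions?}, Discrete Comput. Geom. \textbf{13} (1995), 383--403.

\bibitem{SPLAG} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, New York, 1999.

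\bibitem{Cou} R.~Coulangeon, \emph{Spherical designs and zeta functions of lattices}, Int. Math. Res. Not. (2006), Art. ID 49620.

\bibitem{CS} R.~Coulangeon and A.~Sch\"urmann, \emph{Energy minimization, periodic sets and spherical designs}, Int. Math. Res. Not. (2012), 829--848; arXiv:1005.4373.

\bibitem{Err} R.~Coulangeon and A.~Sch\"urmann, Erratum to \cite{CS}, Int. Math. Res. Not. (2022).

\bibitem{DR} B.~N.~Delone and S.~S.~Ryshkov, \emph{A contribution to the theory of the extrema of a multi-dimensional $\zeta$-function}, Dokl. Akad. Nauk SSSR \textbf{173} (1967), 991--994.

\bibitem{DGS} P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{FSZ} M.~Faulhuber, I.~Shafkulovska and I.~Zlotnikov, \emph{A note on energy minimization in dimension 2}, arXiv:2306.16266.

\bibitem{GAE} D.~Gross, K.~Audenaert and J.~Eisert, \emph{Evenly distributed unitaries: on the structure of unitary designs}, J. Math. Phys. \textbf{48} (2007), 052104.

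\bibitem{Leb} T.~Lebl\'e, \emph{The hexagonal lattice is universally locally optimal}, arXiv:2511.03353.

\bibitem{LW} S.~Luo and J.~Wei, \emph{On minima of theta and Epstein zeta functions in dimension four}, arXiv:2609.37615.

\bibitem{NRS} G.~Nebe, E.~M.~Rains and N.~J.~A.~Sloane, \emph{The invariants of the Clifford groups}, Des. Codes Cryptogr. \textbf{24} (2001), 99--121.

\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pac} C.~Pache, \emph{Shells of selfdual lattices viewed as spherical designs}, Internat. J. Algebra Comput. \textbf{15} (2005), 1085--1127.

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\bibitem{RS2} O.~Regev and N.~Stephens-Davidowitz, \emph{A simple proof of a reverse Minkowski theorem for integral lattices}, preprint, 2023.

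\bibitem{SS} P.~Sarnak and A.~Str\"ombergsson, \emph{Minima of Epstein's zeta function and heights of flat tori}, Invent. Math. \textbf{165} (2006), 115--151.

\bibitem{Sch} A.~Sch\"urmann, \emph{Strict periodic extreme lattices}, arXiv:1211.5534.

\bibitem{Ven} B.~Venkov, \emph{R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. \textbf{37}, Geneva, 2001, 10--86.

\end{thebibliography}

\end{document}
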